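\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoreme}{Th\'eor\`eme}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\DeclareMathOperator{\tr}{tr}

\title{On the $L^2$-Betti numbers of manifolds\\ with metabelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
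We exhibit one finitely presented metabelian group $\Gamma$ such that every non-negative real number which can be computed to $n$ digits in space $o(n)$ is the third $L^2$-Betti number of a closed $5$-manifold with fundamental group $\Gamma$. This covers the non-negative algebraic numbers, $\pi$, $e$ and Euler's constant. The dimension cannot be lowered. Conversely, every $L^2$-Betti number of a closed manifold with this fundamental group can be computed, with the help of random bits, in space $O(n^2)$.

\smallskip
\noindent MSC-numbers: 57N65, 20F16, 68Q15}

\bigskip

\centerline{\large\bf Nombres de Betti $L^2$ et groupes m\'etab\'eliens}

\bigskip

\noindent{\small{\bf R\'esum\'e.}
Nous donnons un groupe m\'etab\'elien $\Gamma$ de pr\'esentation finie tel que tout r\'eel positif calculable en espace sous-lin\'eaire soit un nombre de Betti $L^2$ d'une vari\'et\'e ferm\'ee de dimension $5$ et de groupe fondamental $\Gamma$.}

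\medskip

{\large{\bf Version fran\c{c}aise abr\'eg\'ee}}

\medskip

Grigorchuk, Linnell, Schick et \.Zuk \cite{GLSZ} ont r\'efut\'e la conjecture d'Atiyah forte \`a l'aide d'une vari\'et\'e de dimension $7$, de groupe fondamental m\'etab\'elien $G$, dont un nombre de Betti $L^2$ vaut $1/3$. Nous montrons que l'on peut prescrire cette valeur dans une large classe de r\'eels, et abaisser la dimension, sans quitter les groupes m\'etab\'eliens.

\begin{theoreme}
Soit $x\ge0$ un r\'eel calculable \`a $2^{-n}$ pr\`es en espace $o(n)$. Pour tout $d\ge5$, il existe une vari\'et\'e ferm\'ee $M$ de dimension $d$ avec $\pi_1(M)=G^4$ et $b_3^{(2)}(M)=x$.
\end{theoreme}

La preuve \'ecrit $x$, \`a un rationnel dyadique pr\`es, comme la probabilit\'e d'acceptation d'un automate fini lisant quatre rubans al\'eatoires. Des motifs rares y servent d'origine \`a des compteurs de capacit\'e exponentielle. Nous montrons aussi qu'une restriction sur la complexit\'e de $x$ est n\'ecessaire.

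\begin{center}\rule{8cm}{0.4pt}\end{center}

Let $M$ be a closed connected Riemannian manifold. Its $p$-th $L^2$-Betti number $b_p^{(2)}(M)$, defined by Atiyah \cite{At}, is the von Neumann dimension of the space of square-integrable harmonic $p$-forms on the universal covering. It can be computed from a triangulation, and so it has the form $\dim_\pi\ker A$, where $A$ is a square matrix over the integral group ring of $\pi=\pi_1(M)$, acting on $l^2(\pi)^k$. We refer to \cite[Chapters 1 and 6]{Lu} for this and for the other standard properties that we use: additivity, Poincar\'e duality, and the behaviour of $\dim_\pi$ under induction and under restriction to subgroups of finite index.

Atiyah asked which values these invariants take. The strong Atiyah conjecture predicted that they are integral combinations of the numbers $1/|F|$, with $F$ a finite subgroup of $\pi$. It holds for elementary amenable groups whose finite subgroups have bounded order \cite{Li}, and it has recently been proved for torsion-free hyperbolic groups \cite{BMM}. Grigorchuk, Linnell, Schick and \.Zuk \cite{GLSZ} disproved it with the metabelian group
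\[
G=\langle a,t,s\mid a^2=1,\ [t,s]=1,\ [t^{-1}at,a]=1,\ s^{-1}as=at^{-1}at\rangle ,
\]
a variant of a group of Baumslag \cite{Ba}. The subgroup $H=\langle a,t\rangle$ is the lamplighter group $\Z/2\wr\Z$. From the spectral computation of \cite{GZ} they obtained a closed $7$-manifold with fundamental group $G$ and $b_3^{(2)}=1/3$, and also a counterexample of dimension $6$.

Later work went in two directions. Austin \cite{Au} found irrational kernel dimensions. Grabowski \cite{Gr1} and Pichot, Schick and \.Zuk \cite{PSZ} then realized every non-negative real number over a finitely generated group, and every one with computable binary expansion over a finitely presented group; see \cite{LU} for restrictions. These finitely presented groups come from Higman's embedding theorem, and the solvability of $G$ is lost. For metabelian groups, the published results concern particular series. Dicks and Schick \cite{DS} computed spectral measures for wreath products. Grabowski found transcendental kernel dimensions over $H^3$ \cite{Gr1} and over $H$ \cite{Gr3}. Ara and Claramunt \cite{AC} obtained families of lacunary series over $H$, and showed that $\frac14\sqrt{2/7}$ is a difference of two kernel dimensions over $H$.

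In this note we keep the group metabelian and fixed, and we prescribe the number. The only condition is that it can be computed with little memory.

\begin{definition}
A real number $x$ is \emph{computable in space $S(n)$} if a deterministic Turing machine, given $n$ in unary on a read-only tape, prints on a write-only tape the binary expansion of an integer $x_n$ with $|x-2^{-n}x_n|\le 2^{-n}$, and visits at most $S(n)$ cells of its work tapes. We write $\cS$ for the set of real numbers computable in space $o(n)$.
\end{definition}

By a theorem of Williams \cite{Wi}, a multitape Turing machine running in time $T(n)\ge n$ can be simulated in space $O(\sqrt{T\log T})$. Hence $\cS$ contains every number that can be computed to $n$ digits in time $O(n^{2-\varepsilon})$. Among these are all real algebraic numbers, $\pi$, $e$, $e^\pi$, $\log 2$, $\zeta(3)$ and Euler's constant \cite[Chapter 4]{BZ}. Our main result is the following.

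\begin{theorem}\label{main}
The group $\Gamma=G\times G\times G\times G$ is finitely presented and metabelian, and its finite subgroups are elementary abelian $2$-groups. For every $x\in\cS$ with $x\ge0$ and every $d\ge5$, there is a closed Riemannian manifold $M$ of dimension $d$ with $\pi_1(M)=\Gamma$ and
\[
b_3^{(2)}(M)=x .
\]
For $d=5$ one can arrange that $b_2^{(2)}(M)=b_3^{(2)}(M)=x$ and that all other $L^2$-Betti numbers vanish.
\end{theorem}

Every such $x$ outside $\Z[\frac12]$ contradicts the strong Atiyah conjecture. One might hope to lower the dimension further, or to allow all computable numbers, as one can for general finitely presented groups. Neither is possible with metabelian groups.

\begin{theorem}\label{limits}
Let $M$ be a closed manifold with infinite metabelian fundamental group, and let $x$ be one of its $L^2$-Betti numbers.
\begin{enumerate}
\item[(a)] If $\dim M\le4$, then $x$ is an integer.
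\item[(b)] A randomized algorithm computes $x$ within $2^{-n}$, with probability at least $2/3$, in time $2^{O(n)}$. In particular, some positive computable number occurs for no such $M$.
\item[(c)] If $\pi_1(M)$ is a direct power of $G$, this can be done in space $O(n^2)$, with two-way access to a read-only tape of $2^{O(n)}$ random bits.
\end{enumerate}
\end{theorem}

Thus the set of $L^2$-Betti numbers of closed manifolds with fundamental group $\Gamma$ lies between space $o(n)$ and randomized space $O(n^2)$. We do not determine it exactly.

The proof of Theorem \ref{main} builds on Grabowski's idea of encoding a machine in a group ring element \cite{Gr1}. Automata with several heads reading lamplighter configurations appear in \cite{Gr1,Gr2}. We add two ingredients. The first is a counter of capacity about $2^{n/2}$ which is available with probability about $2^{-n}$: we prescribe only a marker of length $n+1$ at its origin, and use the fact that this marker is unlikely to recur soon. Such counters are large enough to compute the $n$-th digit of $x$, but they occasionally fail. The second ingredient is an expansion of $x$ that compensates exactly for these failures and is still computable in space $o(n)$.

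We begin with the group. By the description of $G$ as an ascending HNN-extension of $H$ in \cite{GLSZ},
\begin{equation}\label{structure}
G\cong \F_2[y,y^{-1},(1+y)^{-1}]\rtimes\Z^2 ,
\end{equation}
where $t$ and $s$ act by multiplication by $y$ and $1+y$.

\begin{lemma}\label{group}
The group $\Gamma$ is finitely presented and metabelian, and its finite subgroups are elementary abelian $2$-groups. It is the fundamental group of a finite $3$-dimensional CW-complex $Y_0$ whose $L^2$-Betti numbers all vanish.
\end{lemma}

\begin{proof}
A finite product of finitely presented groups is finitely presented. By \eqref{structure}, $\Gamma$ has an elementary abelian normal $2$-subgroup with quotient $\Z^8$. This gives the first sentence.

Let $K$ be the kernel of the homomorphism $\Gamma\to\Z$ that sends the four copies of $t$ to $1$ and the other generators to $0$. It projects onto the product of any two factors of $\Gamma$. A subgroup of a finite product of finitely presented groups with this property is finitely presented \cite[Theorem A]{BHMS}. Since $\Gamma=K\rtimes\Z$, we may take for $Y_0$ the mapping torus of a cellular self-map of a finite presentation complex of $K$. Its $L^2$-Betti numbers vanish by L\"uck's theorem on mapping tori \cite[Theorem 1.39]{Lu}.
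\end{proof}

Our matrices will have entries in the group ring of the subgroup $H^4\le\Gamma$. Let $\Omega=(\{0,1\}^{\Z})^4$, with the uniform product measure. We regard $\omega=(\omega_0,\dots,\omega_3)\in\Omega$ as four tapes, each read by its own head.

An \emph{automaton} has a finite set of states, among which are three distinct states $\start$, $\yes$ and $\no$. For each state $\sigma\notin\{\yes,\no\}$ and each quadruple $b\in\{0,1\}^4$ of scanned bits it has an instruction $(\sigma,b)\mapsto(\sigma',v)$, where $\sigma'$ is the next state and $v\in\{-1,0,1\}^4$ is the motion of the heads. It never writes. It begins in the state $\start$ with all heads on cell $0$, and it stops when it reaches $\yes$ or $\no$. We call it \emph{tidy} if it stops almost surely, and if all heads are back on cell $0$ whenever it stops. The next statement is a version of the method of \cite{Gr1}.

\begin{proposition}\label{automaton}
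If a tidy automaton answers $\yes$ with probability $x$, then there is a square matrix $A$ over $\Z[H^4]$ with $\dim_{H^4}\ker A=x$.
\end{proposition}

\begin{proof}
Let $a_i,t_i$ generate the $i$-th copy of $H$. The Fourier transform identifies the von Neumann algebra of $H^4$ with $L^\infty(\Omega)\rtimes\Z^4$. Here $t_i^ja_it_i^{-j}$ becomes the function $(-1)^{\omega_i(j)}$, and the trace of a function is its integral. Put
\[
u_v=\prod_i t_i^{v_i},\qquad e_b=\prod_i\frac{1+(-1)^{b_i}a_i}{2}.
\]
Then $u_ve_bu_v^{-1}$ is the indicator function of the event that heads in position $v$ read $b$. Define a matrix $T$ over $\Q[H^4]$, indexed by the states, by letting $T_{\sigma,\sigma'}$ be the sum of $e_bu_v$ over all instructions $(\sigma,b)\mapsto(\sigma',v)$. By induction on $j$,
\[
(T^j)_{\start,\sigma}=\sum_{v\in\Z^4}1_{E(j,\sigma,v)}\,u_v ,
\]
where $E(j,\sigma,v)$ is the event that the automaton performs at least $j$ steps and, after the $j$-th, is in state $\sigma$ with its heads in position $v$. For $\sigma=\no$ only $v=0$ contributes. So for an integer $c>\|T\|$,
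\[
f:=\bigl((c-T)^{-1}\bigr)_{\start,\no}=\sum_{j\ge0}c^{-j-1}1_{E(j,\no,0)}
\]
is a function on $\Omega$, and its zero set has measure $x$. Hence $\dim_{H^4}\ker f=x$.

Let $\varepsilon_\sigma$ denote the standard basis columns, and put
\[
A=16\begin{pmatrix}c-T&\varepsilon_{\no}\\ \varepsilon_{\start}^{\,*}&0\end{pmatrix}.
\]
This matrix has entries in $\Z[H^4]$. Its kernel consists of the pairs $(-(c-T)^{-1}\varepsilon_{\no}\psi,\ \psi)$ with $f\psi=0$. It is therefore isomorphic to $\ker f$.
\end{proof}

We now construct the automata. For $n\ge1$, call the word $01^n$ (a zero followed by $n$ ones) the \emph{$n$-marker}. Put $N_n=2^{\lfloor n/2\rfloor}$, and let $p_n$ be the probability that a uniformly random binary word of length $N_n$ contains no $n$-marker. Note that $p_n\in\Z[\frac12]$.

A \emph{counter program} is a finite-state program with three counters, which hold non-negative integers. It can add one to a counter, subtract one from a positive counter, and test whether a counter is zero. The following lemma is the classical simulation of Turing machines by counters \cite{Mi}, with the size of the counters controlled.

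\begin{lemma}\label{counters}
Suppose that $d_n\in\{0,\dots,64\}$ can be computed from $n$ in space $o(n)$. Then there are a counter program and an integer $n_0\ge1$ with the following property. For $n\ge n_0$, the program started with counters $(n,0,0)$ stops with $d_n$ recorded in its state, and the largest value taken by each of the three counters is exactly $N_n$.
\end{lemma}

\begin{proof}
The program first computes $N_n$ by repeated doubling, and keeps the parity of $n$ in its state. It transfers this value through all three counters, and then recovers $n$ by repeated halving. If $n\le N_n$, each counter has so far had maximum exactly $N_n$.

Next, choose a one-tape Turing machine that computes $d_n$ from the binary expansion of $n$ in $S(n)=o(n)$ cells. Number its symbols $0,\dots,c-1$, with $0$ the blank. Keep the scanned symbol in the state. Keep the two remaining parts of the tape in two counters, as integers in base $c$ whose least significant digits are next to the head. A move multiplies one of these integers by $c$ and adds a digit, and it divides the other by $c$ with remainder. Each operation is done by emptying the counter into the third one and back. The initial tape is produced from $n$ in the same way, using division by $2$. In this phase no counter exceeds $\max(n,c^{S(n)+1})$, which is at most $N_n$ for large $n$.
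\end{proof}

\begin{theorem}\label{series}
Let $(d_n)$ and $n_0$ be as in Lemma \ref{counters}. For every $m\ge n_0$ there is a tidy automaton that answers $\yes$ with probability
\[
\sum_{n\ge m}2^{-4n-11}\,p_n^3\,d_n .
\]
\end{theorem}

\begin{proof}
Let $E_n$ be the event that tape $0$ carries $01^n0$ on the cells $0,\dots,n+1$, and that each of the tapes $1,2,3$ carries $01^n$ on the cells $0,\dots,n$. These events are disjoint, and $E_n$ has probability $2^{-4n-5}$.

\emph{Recognizing $E_n$.} The automaton checks that all heads read $0$. It then moves them together to the right until one of them reads $0$ again, which happens almost surely, say on cell $n+1$. The event $E_n$ holds if and only if head $0$ is among the heads that now read $0$. The heads return together, by moving left until head $0$ reads $0$. Since $m$ is fixed, finitely many states suffice to decide whether $n\ge m$. Unless $E_n$ holds with $n\ge m$, the answer is $\no$. From now on suppose that it does hold.

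\emph{The marker test.} With head $0$ on cell $0$, the automaton can decide whether an $n$-marker begins under head $i\in\{1,2,3\}$. If head $i$ reads $1$, it does not. Otherwise heads $0$ and $i$ move right together until one of them reads $0$. The marker is present if and only if head $0$ reads $0$ at that moment. Both heads then move left together until head $0$ reads $0$. This restores their positions.

\emph{The counters.} The automaton now runs the program of Lemma \ref{counters}. It maintains the following condition for $i=1,2,3$: if counter $i$ has value $h$, then head $i$ is on cell $-h$, and no $n$-marker of tape $i$ begins on one of the cells $-h,\dots,-1$.

To load the input, head $0$ traverses its block of ones while head $1$ makes one step to the left for each of them. Head $0$ then returns. The condition holds, because a marker beginning on one of the cells $-n,\dots,-1$ would put a $1$ on cell $0$.

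Under the condition, a counter is zero if and only if the marker test succeeds. Subtracting one is a step to the right. To add one, the head steps to the left and the marker test is applied. If it finds a marker, the head steps back to the right and the computation is \emph{aborted}.

When the program has stopped or has been aborted, each of the heads $1,2,3$ moves right until the marker test succeeds. By the condition, this happens on cell $0$. After an abort the answer is $\no$. Otherwise head $0$ reads the cells $-6,\dots,-1$ of its tape as an integer $u\in\{0,\dots,63\}$ and returns. The answer is $\yes$ if $u<d_n$, and $\no$ if not. The automaton is tidy.

\emph{The probability.} Each counter of the program has maximum exactly $N_n$. So there is no abort if and only if no $n$-marker begins on the cells $-N_n,\dots,-1$ of the tapes $1,2,3$. As cell $0$ carries a $0$, such a marker would lie entirely within these cells. Conditionally on $E_n$, there is therefore no abort with probability $p_n^3$. Independently of this, $u<d_n$ with probability $d_n/64$. Summing over $n\ge m$ gives the formula.
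\end{proof}

The factors $p_n^3$ prevent us from taking for $d_n$ the ordinary digits of $x$. A greedy expansion would take them into account, but it would store a remainder of length proportional to $n$. We use instead the fact that the error made at place $k$ only becomes visible near place $9k/8$.

\begin{lemma}\label{digits}
For $x\in\cS$ there are integers $d_n\in\{0,\dots,64\}$, $n\ge300$, computable in space $o(n)$, such that
\[
x-\sum_{n\ge300}2^{-4n-11}\,p_n^3\,d_n\in\Z[\tfrac12].
\]
\end{lemma}

\begin{proof}
Put $\eta_k=1-p_k^3$. The union bound gives $1-p_k\le N_k2^{-k-1}$, so $0\le\eta_k\le2^{1-k/2}$. For $n\ge299$ we define recursively
\[
\xi_n=2^{11}x+\sum_{300\le k\le0.9n}16^{-k}\eta_kd_k .
\]
We choose, by a rule fixed below, an integer $z_n$ such that $\delta_n=16^n\xi_n-z_n$ lies in $[1,3]$. For $n\ge300$ we put
\[
d_n=z_n-16z_{n-1}=16^n(\xi_n-\xi_{n-1})+16\delta_{n-1}-\delta_n .
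\]
Suppose that the earlier digits lie in $\{0,\dots,64\}$. The difference $\xi_n-\xi_{n-1}$ consists of at most one term, with $k>0.9(n-1)$. Hence
\[
0\le16^n(\xi_n-\xi_{n-1})\le2^{4n+7-4.05(n-1)}=2^{11.05-0.05n}<1 .
\]
Since $13\le16\delta_{n-1}-\delta_n\le47$, we get $13\le d_n\le48$, and the recursion continues. Telescoping gives
\[
16^{-299}z_{299}+\sum_{n\ge300}16^{-n}d_n=\lim_{n\to\infty}\xi_n=2^{11}x+\sum_{k\ge300}16^{-k}\eta_kd_k .
\]
Subtracting the last sum and dividing by $2^{11}$ gives the assertion about $x$.

It remains to fix $z_n$ and to bound the space. Two occurrences of a $k$-marker cannot overlap, so inclusion and exclusion give
\[
p_k=\sum_{0\le j\le N_k/(k+1)}(-1)^j\binom{N_k-jk}{j}2^{-j(k+1)} .
\]
The $j$-th term has absolute value at most $(N_k2^{-k-1})^j\le2^{-j}$. The terms with $j\le5n$ therefore give $p_k$ within $2^{-5n}$, and $\eta_k$ within $16^{-n}$. In the formula for $16^n\xi_n$, replace each $\eta_k$ by this approximation, and replace $x$ by $2^{-4n-13}x_{4n+13}$. The result is a dyadic rational $w_n$ with $|w_n-16^n\xi_n|\le\frac12$. We set $z_n=\lfloor w_n-\frac32\rfloor$, so that $\delta_n\in[1,3]$ as required.

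Sums and products of lists of binary integers, and integer quotients, can be computed in logarithmic space \cite{HAB}. For $k\le n$, the formulas above involve a bounded number of layers of such operations, on polynomially many integers with polynomially many bits. Thus $d_n$ is computed in space $O(\log n)$ from a string of length $O(n)$ that lists $n$ in unary, $x_{4n+9}$, $x_{4n+13}$, and the digits $d_k$ with $k\le0.9n$. We do not store this string, but recompute each of its symbols when it is needed. The recursion has depth $O(\log n)$, and each level occupies $O(\log n)$ cells. At any moment at most one computation of some $x_j$, $j\le4n+13$, is in progress. The total space is $O(\log^2n)+o(n)=o(n)$.
\end{proof}

\begin{corollary}\label{matrix}
For every $x\in\cS$ with $x\ge0$ there is a square matrix $A$ over $\Z[H^4]$ with
\[
\dim_\Gamma\ker A=\dim_{H^4}\ker A=x .
\]
\end{corollary}

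\begin{proof}
The first equality holds for every $A$, because induction preserves dimension. For $x=0$ take $A=1$. For $x>0$ take the digits of Lemma \ref{digits}, and choose $m\ge\max(300,n_0)$ so large that $x'=\sum_{n\ge m}2^{-4n-11}p_n^3d_n$ is less than $x$. By Theorem \ref{series} and Proposition \ref{automaton}, $x'$ is the kernel dimension of a square matrix over $\Z[H^4]$. The number $x-x'$ is a positive dyadic rational, since every $p_n$ is dyadic. The element $2^j-\prod_{i=1}^j(1+t^iat^{-i})$ of $\Z H$ has a kernel of dimension $2^{-j}$. A block sum now gives $A$.
\end{proof}

The passage from matrices to spaces follows \cite{GLSZ}. We start from $Y_0$, so that no unwanted integer is added to $x$.

\begin{proposition}\label{complex}
For every $x\in\cS$ with $x\ge0$ there is a finite $3$-dimensional CW-complex $Y$ with $\pi_1(Y)=\Gamma$ and $b_3^{(2)}(Y)=x$.
\end{proposition}

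\begin{proof}
Let $A$ be a $k\times k$ matrix as in Corollary \ref{matrix}. Form the wedge of $Y_0$ with $k$ copies of $S^2$. These spheres span a free $\Z\Gamma$-submodule of $\pi_2$, and we attach $k$ three-cells along the elements given by $A$. The cellular $L^2$-chain complex of the result is the direct sum of that of $Y_0$ and of $A\colon l^2(\Gamma)^k\to l^2(\Gamma)^k$, placed in degrees $3$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $\Gamma$ are in Lemma \ref{group}. Note that $x/2\in\cS$.

\emph{Dimension $d\ge6$.} Replace a complex $Y$ from Proposition \ref{complex} by a homotopy equivalent $3$-dimensional simplicial complex, and embed it in $\R^{d+1}$. Let $W$ be a smooth regular neighbourhood and $M=\partial W$. General position gives $\pi_1(M)=\Gamma$. By duality, $b_p^{(2)}(W,M)=b_{d+1-p}^{(2)}(Y)$. Since $b_4^{(2)}(W)=0=b_3^{(2)}(W,M)$, the homology sequence of the pair gives
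\[
b_3^{(2)}(M)=b_3^{(2)}(Y)+b_{d-3}^{(2)}(Y).
\]
We take the complex for $x$ if $d\ge7$, and the complex for $x/2$ if $d=6$.

\emph{Dimension $5$.} We first construct a closed oriented $5$-manifold $M_1$ with fundamental group $\Gamma$ and vanishing $L^2$-Betti numbers. Let $U\subset\R^6$ be a smooth regular neighbourhood of a simplicial $2$-complex homotopy equivalent to the $2$-skeleton of $Y_0$. The inclusion $\partial U\to U$ is an isomorphism on $\pi_1$ and $\pi_2$. By general position, the attaching maps of the $3$-cells of $Y_0$ are represented by disjoint embedded $2$-spheres in $\partial U$. Their normal bundles are stably trivial of rank $3$, hence trivial. Attaching $3$-handles along them gives a compact oriented $6$-manifold $U'\simeq Y_0$. Put $M_1=\partial U'$. Surgery on $2$-spheres in a $5$-manifold does not change the fundamental group, so $\pi_1(M_1)=\Gamma$. The $L^2$-Betti numbers of $U'$ vanish. By duality so do those of $(U',M_1)$, and hence those of $M_1$.

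Now let $A$ be a $k\times k$ matrix over $\Z\Gamma$ with $\dim_\Gamma\ker A=x/2$, and put
\[
B=\begin{pmatrix}0&A\\-A^*&0\end{pmatrix}.
\]
Since $A$ is square, $\ker A^*$ also has dimension $x/2$. So the kernel and the cokernel of $B$ have dimension $x$. We realize $B$ as an intersection matrix by Wall's construction \cite[proof of Theorem 5.8]{Wa}, which does not require $B$ to be invertible.

Choose framed $2$-spheres $S_1,\dots,S_k,S'_1,\dots,S'_k$ bounding disjoint framed $3$-discs in a ball of $M_1$. Write each entry $A_{ij}$ as a sum of terms $\pm g$ with $g\in\Gamma$. For each term, push a finger of $S_j'$ along an arc and through $S_i$, so that the crossing has group element $g$ and the given sign. The arcs can be taken disjoint, so no other crossings occur. Attach $3$-handles to $M_1\times[0,1]$ along the resulting framed spheres in $M_1\times\{1\}$. This gives a cobordism $W$ from $M_1$ to a closed $5$-manifold $M$, and $\pi_1(M)=\Gamma$ as before.

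The attaching spheres are null-homotopic, so $W$ is homotopy equivalent to the wedge of $M_1$ and $2k$ three-spheres. Each of these is the union of an initial disc, the track of the homotopy, and the core of a handle. They have trivial normal bundles and meet only at the crossings, so their equivariant intersection matrix is $B$. The chain complex of the pair $(\widetilde W,\widetilde M)$ is concentrated in degree $3$, where the cocores of the handles form a basis over $\Z\Gamma$. In this basis the classes of the $2k$ spheres are given by $B$. Thus the $L^2$-homologies of $W$ and of $(W,M)$ are both $l^2(\Gamma)^{2k}$, in degree $3$, and the map between them is $B$. The homology sequence of the pair gives $b_3^{(2)}(M)=b_2^{(2)}(M)=x$, and zero in the other degrees.

In all cases any Riemannian metric on $M$ will do.
\end{proof}

\begin{remark}
The same surgery brings the example of \cite{GLSZ} down to dimension $5$ without changing its group. Let $M_1$ be the boundary of a regular neighbourhood in $\R^6$ of the presentation complex of $G$. This complex has Euler characteristic $2$ and $b_0^{(2)}=b_1^{(2)}=0$, so $b_3^{(2)}(M_1)=b_2^{(2)}(M_1)=2$. Take for $A$ the element of $\Z H$ with kernel dimension $1/3$. The third homology of $M_1$ maps to zero in that of $(W,M)$, because the attaching spheres are null-homotopic. Hence $b_3^{(2)}(M)=2+\frac23$.
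\end{remark}

We turn to the restrictions. The estimate \eqref{folner} below is the usual F{\o}lner argument for $L^2$-Betti numbers, compare \cite{CG,DM}, applied to the abelian quotient only.

\begin{proof}[Proof of Theorem \ref{limits}]
The group $\pi=\pi_1(M)$ is infinite and amenable, so $b_0^{(2)}(M)=b_1^{(2)}(M)=0$ by \cite{CG}. If $\dim M\le4$, duality shows that all $L^2$-Betti numbers vanish, except that $b_2^{(2)}(M)$ is the Euler characteristic when $\dim M=4$. This proves (a).

For (b) and (c), write $x=\dim_\pi\ker A$ with $A$ a combinatorial Laplacian. Restriction to a subgroup of finite index multiplies $x$ by the index. We may therefore assume that $\pi$ has an abelian normal subgroup $D$ with $\pi/D=\Z^r$. Let $I$ be the augmentation ideal of $\Z\pi$ and $V=\Z\otimes_{\Z D}I$. This is a finitely generated $\Z[\Z^r]$-module. The Magnus homomorphism $g\mapsto(1\otimes(g-1),gD)$ embeds $\pi$ in $V\rtimes\Z^r$, because $D=H_1(D)$ injects into $V$. So we may assume that $\pi=V\rtimes\Z^r$. In case (c) we use instead the splitting given by \eqref{structure}.

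Let $A$ have size $k$. The Fourier transform on $V$ decomposes $A$ into operators $A(\chi)$ on $l^2(\Z^r)^k$, indexed by the characters $\chi$ of $V$. Their propagation is bounded by a constant $R$. Their entries are the values of $\chi$ on translates of finitely many fixed elements of $\Z V$. Let $P_\chi$ be the projection onto $\ker A(\chi)$, let $Q=\{1,\dots,L\}^r$, and let $\kappa(\chi)$ be the dimension of the space of elements of $\ker A(\chi)$ supported in $Q$.

If an element of $\ker A(\chi)$ vanishes at the points of $Q$ within distance $2R$ of the complement, then its restriction to $Q$ again lies in the kernel. Hence, for a constant $C$,
\[
\kappa(\chi)\le\tr(1_QP_\chi1_Q)\le\dim\bigl(1_Q\ker A(\chi)\bigr)\le\kappa(\chi)+CL^{r-1}.
\]
The integral of the trace with respect to Haar measure is $L^rx$. It follows that
\begin{equation}\label{folner}
0\le x-L^{-r}\int\kappa(\chi)\,d\chi\le C/L .
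\end{equation}
Take $L=\lceil 2^{n+2}C\rceil$. Since $0\le L^{-r}\kappa\le k$, Chebyshev's inequality shows that the mean of $O(4^n)$ independent samples of $L^{-r}\kappa(\chi)$ is within $2^{-n-1}$ of $x$ with probability at least $0.9$. Each sample is obtained from the rank of a matrix of size $O(L^r)$. We have to show how to compute it.

In case (c), the elements of each factor $\F_2[y,y^{-1},(1+y)^{-1}]$ on which $\chi$ is evaluated are sums of terms $y^{i-l}(1+y)^{j-l}$ with $0\le i,j\le2l$, for some $l=O(L)$. The elements $y^{h-l}(1+y)^{-l}$, $0\le h\le4l$, are linearly independent, so a random character takes independent uniform values $(-1)^{\beta_h}$ on them. Its value on the term above is determined by the parity of $\sum_h\binom jh\beta_{i+h}$. By Lucas's theorem this parity can be computed from the random tape in space $O(\log L)$. The resulting matrix has bounded integer entries, and its rank can be computed in space $O(\log^2L)$ \cite{Mu,Bo}. The sum of the samples occupies $O(n)$ cells. This proves (c).

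In the general case, write $V$ as a quotient of a finitely generated free module over the polynomial ring over $\Z$ in $2r$ variables, which stand for the generators of $\Z^r$ and their inverses. This ring is Noetherian, so we can choose finitely many relations whose homogeneous parts of top degree generate those of all relations. By induction on the degree, every relation of degree at most $l$ is an integral combination of monomial multiples, of degree at most $l$, of the chosen ones. The image $V_l$ of the elements of degree at most $l$ thus has an explicit presentation of size $l^{O(1)}$ as an abelian group.

We need $\chi$ only on $V_l$, for some $l=O(L)$. The Smith normal form, which is computable in polynomial time together with its transformation matrices \cite{KB}, gives $V_l\cong F\times\Z^\rho$ with $F$ finite. The exponent of $F$ divides that of the torsion submodule of $V$, a constant $q$. Choose $\chi|_F$ uniformly. For almost every $\chi|_{\Z^\rho}$, the required rank is the generic rank of a matrix of Laurent polynomials in $\rho$ variables over $\Z[e^{2\pi i/q}]$. The degrees of its minors and the norms of their coefficients are at most $2^{L^{O(1)}}$. Reduce modulo a prime ideal above a random prime $\ell\equiv1\pmod q$ with sufficiently many, but polynomially many, bits, and substitute random elements of $\F_\ell^\times$ for the variables. A given non-zero minor then stays non-zero except with exponentially small probability \cite{Sc}. So each sample takes time $L^{O(1)}=2^{O(n)}$.

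Finally, running through all random choices and taking the median computes $x$ deterministically in time $2^{2^{O(n)}}$. A diagonal argument gives a positive computable number which admits no such algorithm.
\end{proof}

We end with the questions that this note leaves open.
\begin{itemize}
\item What exactly is the set of $L^2$-Betti numbers of closed manifolds with metabelian fundamental group? Does it contain every non-negative number computable in space $O(n)$?
\item Does Theorem \ref{main} hold with $G$ in place of $G^4$?
\item Can a closed $4$-manifold have an irrational $L^2$-Betti number? Its fundamental group would be a finitely presented group with irrational first $L^2$-Betti number, and so it could not be amenable.
\end{itemize}

\end{document}
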